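\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Distances to Lattice Points in Multidimensional Knapsack Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aliev, Henk and Oertel proved that each vertex of an integer feasible knapsack
polyhedron is within $\ell_\infty$-distance $\|a\|_\infty-1$ of a feasible lattice
point. We extend this optimal bound to any number $m$ of equations and to optimal
solutions of integer programs. The distance is at most $\Delta-1$, where $\Delta$ is
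the largest $m\times m$ minor, unless the row space of the matrix contains a nonzero
integer vector whose entries are bounded by a fixed polynomial in $m$ and
$\log\Delta$. We also determine the exact worst case over all matrices with entries
bounded by $H$, once $H$ exceeds a polynomial in $m$. The first result holds in a
stronger form that covers all norms, and an example shows that this form is false
without a condition on the matrix.
\end{abstract}

\section{Introduction}

For a matrix $A\in\Z^{m\times n}$ of rank $m<n$ and $b\in\Z^m$, let
\[
P(A,b)=\{x\in\R^n_{\ge0}:Ax=b\}.
\]
We take $c\in\Q^n$ and always assume that the problem
\begin{equation}\label{IP}
\min\{c^Tx:x\in P(A,b)\cap\Z^n\}
\end{equation}
is feasible and bounded. The quantity studied in this paper is
\[
d(A,b,c)=\max_v\min_z\|v-z\|_\infty ,
\]
where $v$ runs over the optimal vertices of the linear relaxation of \eqref{IP} and $z$
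runs over the optimal solutions of \eqref{IP}. For $m=1$ and $c=0$ this is the vertex
distance of Aliev, Henk and Oertel, whose main theorem \cite[Theorem 1]{AHO} is the
optimal bound
\begin{equation}\label{AHObound}
d(a^T,b,0)\le\|a\|_\infty-1 .
\end{equation}

We write $a_j$ for the columns of $A$, $A_I$ for the submatrix with column set $I$, and
$\gcd(A)$ for the greatest common divisor of the $m\times m$ minors. A set $C$ of $m+1$
columns determines a \emph{Cramer vector} $g_C\in\ker A$. It is zero outside $C$, and
its entries in $C$ are the minors $\det A_{C\setminus\{i\}}$ with alternating signs. Put
\[
\Delta=\Delta(A)=\frac{\max_{|B|=m}|\det A_B|}{\gcd(A)},\qquad
K(A)=\frac{\conv\{\pm g_C:|C|=m+1\}}{\gcd(A)} .
\]
Let $w(A)$ be the least $\ell_\infty$-norm of a nonzero integer vector in the real row
space of $A$, and let $s(A)=\min\{n,\lfloor5m^2+2\log_2\Delta\rfloor\}$. All four
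objects depend only on $\ker A$.

Our first theorem carries \eqref{AHObound} over to any number of equations, provided
that the row space has no very short integer vector.

\begin{thm}\label{main}\hfill
\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{wide}
w(A)\ge(100\,s(A))^{100}.
\end{equation}
Then for each optimal vertex $v$ there is an optimal solution $z$ of \eqref{IP} with
\begin{equation}\label{hull}
v-z\in\Bigl(1-\frac1\Delta\Bigr)K(A).
\end{equation}
In particular, $\|v-z\|_1\le(m+1)(\Delta-1)$ and
\begin{equation}\label{sharp}
d(A,b,c)\le\Delta-1 .
\end{equation}
\item[(ii)] If $n=m+1$ and $\ker A$ is spanned by a nonnegative vector, then
$d(A,b,0)=\Delta-1$ for some $b$.
\end{itemize}
\end{thm}

For fixed $m$ and $n$, condition \eqref{wide} only asks that the row space avoid
finitely many vectors. It therefore holds for all but a proportion $O(1/H)$ of the
matrices with entries in $[-H,H]$. We have not tried to optimise the exponents.

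The known general estimates exceed $\Delta$ by an unbounded factor. The argument of Cook
et al.\ \cite{Cook} gives $(n-m)\Delta$, and Celaya et al.\ \cite{CKPW} reduced this to
$(4(n-m)+2)\Delta/9$. Lee et al.\ \cite{LPSX} replaced the dependence on $n$ by a
polynomial in $m$ and $\log\Delta$. Aliev et al.\ \cite{AAJO} bounded the Euclidean
distance by $\sqrt{\det AA^T}/\gcd(A)-1$. The bound \eqref{sharp} is known for
$\Delta\le2$, see \cite{CKPW}.

The closest work is that of Kuhlmann and Xu \cite{KX}. With no condition on $A$, they
proved \eqref{hull} for $m=1$ and \eqref{sharp} for $m\le2$. The example behind part
(ii) is also theirs. Inclusions like \eqref{hull} were studied earlier for Hilbert
bases, see Sissokho \cite{Sis} and Henk, Kuhlmann and Weismantel \cite{HKW}.

The bound \eqref{AHObound} can also be read as the exact worst case in terms of the
largest absolute entry $\|A\|_\infty$. In this reading we can dispense with
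\eqref{wide}. For a positive integer $H$ let
\[
\Gamma(m,H)=\max\{\Delta(A):A\in\Z^{m\times(m+1)}\text{ of rank }m,\ \|A\|_\infty\le H\}.
\]
This is the largest entry that the primitive kernel vector of such a matrix can have. In
particular $\Gamma(1,H)=H$. Let $D_m\le m^{m/2}$ be the largest determinant of an
$m\times m$ matrix with entries in $[-1,1]$.

\begin{thm}\label{exact}
There is an absolute constant $\kappa$ such that the following holds for all $m\ge1$ and
$H\ge\kappa m^{210}$.
\begin{itemize}
\item[(i)] If $\|A\|_\infty\le H$, then $d(A,b,c)\le\Gamma(m,H)-1$.
\item[(ii)] For every $n>m$ there are $A$ and $b$ with $\|A\|_\infty\le H$ and
$d(A,b,0)=\Gamma(m,H)-1$.
\item[(iii)] With an absolute implied constant,
\[
\Bigl(1-O\Bigl(\frac{m^3\log^2H}{H}\Bigr)\Bigr)D_mH^m\le\Gamma(m,H)\le D_mH^m .
\]
\end{itemize}
\end{thm}

Eisenbrand and Weismantel \cite{EW} bounded the $\ell_1$-distance by $m(2mH+1)^m$, and
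the tightness of their bound was raised as a question in \cite{AHO}. We obtain the
optimal coefficient of $H^m$.

\begin{cor}\label{lone}
Let $H\ge\kappa m^{210}$ and $\|A\|_\infty\le H$. Then for each optimal vertex $v$ there
is an optimal solution $z$ of \eqref{IP} with $\|v-z\|_1\le D_{m+1}H^m$. For no $m$ can
$D_{m+1}$ be replaced by a smaller constant.
\end{cor}

One would like to remove \eqref{wide} from Theorem \ref{main}. For the inclusion
\eqref{hull} this is impossible.

\begin{thm}\label{counter}
There are $A\in\Z^{49\times56}$ and $b\in\Z^{49}$ such that $P(A,b)$ is a polytope with
exactly one integer point $z$, and \eqref{hull} fails for a vertex $v$ of $P(A,b)$.
\end{thm}

Theorem \ref{counter} does not refute the weaker inequality \eqref{sharp}. We have not
been able to decide whether \eqref{sharp} holds for every matrix.

The proofs of Theorems \ref{main} and \ref{exact} rest on a stability argument. If $v-z$
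is nearly as long as \eqref{hull} allows, as measured by a linear form $\alpha$, then
$\alpha$ is close to a form that takes integer values on $\ker A\cap\Z^n$. Such a form
forces certain edges of an auxiliary polytope to lie on lattice lines, and this gives
the exact bound.

\section{Circuits and integral forms}

Let $\Lambda=\ker A\cap\Z^n$. If $A_I$ has rank $m$, we write $q(I)=\gcd(A_I)$, which is
the index of $A_I\Z^I$ in $\Z^m$.

A \emph{circuit} of $A$ is a primitive vector of $\Lambda$ with inclusion-minimal
support. We use the standard fact that each $x\in\ker A$ has a \emph{conformal
decomposition} $x=\sum\lambda_kg_k$. Here $\lambda_k>0$, the $g_k$ are linearly
independent circuits, and every nonzero entry of $g_k$ has the sign of the corresponding
entry of $x$. In particular there are at most $|\supp x|$ terms.

A linear form $\alpha$ on $\R^n$ is \emph{normalised} if $|\alpha(g_C)|\le1$ for all
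$C$. Equivalently, the maximal minors of $\binom A\alpha$ lie in $[-1,1]$. Let $A_I$
have rank $m$ and let $g$ be a circuit supported in $I$. Its support extends to a set
$C\subset I$ of $m+1$ columns of rank $m$, and then $g_C=\pm q(C)g$. Hence a normalised
form satisfies
\begin{equation}\label{circ}
|\alpha(g)|\le1/q(C)\le1/q(I)\le1 .
\end{equation}

For a nonnegative $y\in\ker A$ put
\[
Q(y)=\{x\in\ker A:0\le x\le\lceil y\rceil\}.
\]
We call $y$ \emph{free} if $Q(y)\cap\Lambda=\{0\}$. Every point of $Q(y)$ is then free.
The first lemma reduces our problem to free vectors. It combines an exchange argument of
the kind used in \cite{Cook,AAJO,KX} with the counting argument of Eisenbrand and
Shmonin \cite{ES}.

\begin{lemma}\label{reduce}
For each optimal vertex $v$ there is an optimal solution $z$ of \eqref{IP} such that
$y=(|v_i-z_i|)_i$ has at most $s(A)$ nonzero entries and is free for the matrix obtained
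from $A$ by negating the columns with $v_i<z_i$.
\end{lemma}

\begin{proof}
Multiplying $(A,b)$ by the inverse of a basis matrix of $A\Z^n$, we may assume
$\gcd(A)=1$. Let $Z=\{i:v_i=0\}$. The columns outside $Z$ are linearly independent, so
only finitely many optimal solutions minimise $\sum_{i\in Z}x_i$. Let $z$ be the
lexicographically least of them.

Suppose that $y$ is not free. Then some nonzero $h\in\Lambda$ has every entry $h_i$
between $0$ and the number $v_i-z_i$ rounded away from zero. Thus $z+h\ge0$, and the
entries $h_i$, $i\in Z$, are nonpositive and not all zero. Since $v-th\in P(A,b)$ for
small $t>0$, we have $c^Th\le0$. So $z+h$ contradicts the choice of $z$.

Let $k=|\supp z|$. The $2^k$ subset sums of the columns in $\supp z$ are distinct, since
otherwise $z$ would be the midpoint of two other feasible integer points. With respect
to a basis $A_B$ of determinant $\pm\Delta$, all columns have coordinates in $[-1,1]$.
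Each of the $\Delta$ cosets of $A_B\Z^B$ therefore contains at most $(k+1)^m$ of these
sums. Hence
\[
k\le\log_2\Delta+m\log_2(k+1)\le\log_2\Delta+2m\sqrt k\le\log_2\Delta+k/2+2m^2,
\]
and $|\supp y|\le k+m\le5m^2+2\log_2\Delta$.
\end{proof}

For the rest of this section $\alpha$ is normalised. An \emph{integral form} is a
nonzero linear form $\phi$ on $\ker A$ with $\phi(\Lambda)\subset\Z$. We call it
\emph{$\eta$-parallel} to $\alpha$ if
\[
\phi(x)=\nu\alpha(x)+\beta^Tx\quad\text{on }\ker A
\]
for some $\nu\in\R$, possibly zero, and some $\beta\in\R^n$ with $\|\beta\|_1\le\eta$.

\begin{lemma}\label{forms}
Let $\phi$ be an integral form that is $\eta$-parallel to $\alpha$.
\begin{itemize}
\item[(i)] If $g$ is a circuit with $\phi(g)=0$, then $|\alpha(g)|\le\eta$.
\item[(ii)] If $y$ is free and $x\in\ker A$ satisfies $-1<x_i\le\lceil y_i\rceil$ for
all $i$, then
\[
\alpha(x)\le n\eta+|\phi(x)|/\gcd(A).
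\]
\end{itemize}
\end{lemma}

\begin{proof}
Represent $\phi$ by an integer row vector $f$. Then $\binom Af$ has rank $m+1$. If $h$
is a circuit of $\binom Af$, a nonzero integer multiple of $\alpha(h)$ is a maximal
minor of the matrix with rows $A,f,\alpha$. Replacing $f$ by $\beta^T$ does not change
this minor, and expansion along $\beta^T$ gives $|\alpha(h)|\le\eta$. This proves (i).

For (ii), take a conformal decomposition of $(x,\phi(x))$ into at most $n$ circuits
$(h,\phi(h))$ of $\left(\begin{smallmatrix}A&0\\f&-1\end{smallmatrix}\right)$. All
coefficients are less than $1$, because a vector $h$ with coefficient at least $1$ would
have no negative entry and would lie in $Q(y)$. If $\phi(h)=0$, then $h$ is a circuit of
$\binom Af$, so these terms contribute at most $n\eta$ to $\alpha(x)$. If $\phi(h)\ne0$,
then $h$ is a circuit of $A$, and $\alpha(h)\le|\phi(h)|/\gcd(A)$ by \eqref{circ}. These
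terms contribute at most $|\phi(x)|/\gcd(A)$.
\end{proof}

The next lemma turns approximate information into an exact bound.

\begin{lemma}\label{key}
Let $y$ be free with $\alpha(y)\ge0.9$. Suppose that an integral form $\phi$ is
$\frac1{10n}$-parallel to $\alpha$, and that some $y'\in Q(y)$ has $\alpha(y')\ge0.9$
and $0<\phi(y')\le1.1$. Then there are circuits $g,g'$ with
\begin{equation}\label{goal}
\alpha(y)\le\Bigl(1-\frac1{\|g'\|_\infty}\Bigr)\alpha(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in Q(y)$. Call an edge of $Q(p)$ \emph{steep} if $\phi$ is not constant on it and
$\alpha$, as a function of $\phi$, has slope greater than $1/2$ on it. The line through
an edge is obtained by fixing integer values for the coordinates outside a set $C$ of
$m+1$ columns of rank $m$. For a steep edge we have
$0<|\phi(g_C)|<2|\alpha(g_C)|\le2$, so $\phi(g_C)=\pm1$. Hence $g_C$ is primitive,
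$A_C\Z^C=\Z^m$, and the line contains an integer point. Thus a steep edge is parallel to
a circuit on which $\phi=1$, and a point of its line is integer as soon as its
$\phi$-value is an integer.

Consider the maximum, or the minimum, of $\alpha$ over $Q(p)\cap\{\phi=t\}$ as a
function of $t$. If it has a one-sided slope $\nu>1/2$ at $t$, then it is attained on a
steep edge of slope $\nu$. Indeed, on the face where $\alpha-\nu\phi$ is extremal, the
form $\phi$ is not constant and takes the value $t$, so the same is true on some edge of
that face.

Apply this first to $F(t)=\max\{\alpha(x):x\in Q(y),\ \phi(x)=t\}$. Lemma
\ref{forms}(ii) gives $F(0)\le0.1$. By concavity and the assumption on $y'$, the right
slope of $F$ at $0$ is at least $0.8/1.1>1/2$. So this slope equals $\alpha(g)$ for a
circuit $g$, and $F(0)$ is attained at an integer point, which must be $0$. Therefore
\begin{equation}\label{dominate}
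\alpha(x)\le\alpha(g)\phi(x)\quad\text{for all }x\in Q(y).
\end{equation}

Now let $t=\min\{1,\phi(y)\}$, which is positive by \eqref{dominate}. There is a point
$p\in Q(y)$ with $\phi(p)=t$ and $\alpha(p)\ge0.8$. If $\phi(y)\le1$, take $p=y$.
Otherwise take $p=y'/\phi(y')$ if $\phi(y')\ge1$, and a point of the segment $[y',y]$ if
$\phi(y')<1$. For $x\in Q(p)$ with $\phi(x)=t$, Lemma \ref{forms}(ii) applies to $p-x$
and gives $\alpha(x)\ge0.7$. The minimum of $\alpha$ over a level set of $\phi$ in
$Q(p)$ is a convex function of the level, and it is at most $0$ at level $0$. So its
left slope at $t$ is at least $0.7$, and some steep edge of $Q(p)$ meets level $t$.

Let $g'$ be the circuit parallel to this edge with $\phi(g')=1$, and let $h$ be the
integer point of its line with $\phi(h)=1$. As $h\notin Q(p)$, the edge ends at a point
$h-\theta g'$ with $\theta>0$ and $t\le1-\theta$. At this end some coordinate $i$ with
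$g'_i\neq0$ reaches its integer bound, so $\theta\ge1/|g'_i|$. In particular $t<1$, and
$\phi(y)=t\le1-1/\|g'\|_\infty$. Together with \eqref{dominate} this gives \eqref{goal}.
\end{proof}

The parameter $w(A)$ enters only through the following lemma.

\begin{lemma}\label{width}
Let $g\ge0$ be a circuit with $\alpha(g)>1/w(A)$, and let $C=\supp g$. Then:
\begin{itemize}
\item[(i)] $|C|=m+1$.
\item[(ii)] For each $j\notin C$ there is a vector $u^j\in\ker A$, supported in
$C\cup\{j\}$, with $u^j_j=1$, $\alpha(u^j)=0$ and $\|u^j\|_\infty\le1/\alpha(g)$.
\item[(iii)] $g_k+g_l\ge w(A)\alpha(g)$ for all distinct $k,l\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|C|\le m$, extend $C$ to a set $F$ of $m$ columns of rank $m-1$ and fix $k\in C$.
The numbers $r_j=\det(a_j,A_{F\setminus\{k\}})/g_k$ form a nonzero vector of the row
space. They vanish on $F$, and $g_{F\cup\{j\}}=\pm r_jg$ for $j\notin F$. So they are
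integers of absolute value at most $1/\alpha(g)<w(A)$, a contradiction. This proves (i).

Let $\mu=q(C)$. The matrix $\binom A\alpha_C$ has determinant $\pm\mu\alpha(g)$, and
$\mu\alpha(g)\le1$. By Cramer's rule $u^j$ exists and $|u^j_i|\le1/(\mu\alpha(g))$ for
all $i$, which gives (ii).

For (iii), take the integer vector of the row space with entries
$r_j=\det(a_j,A_{C\setminus\{k,l\}})$. Its only nonzero entries in $C$ are
$r_k=\pm\mu g_l$ and $r_l=\pm\mu g_k$. From $r^Tu^j=0$ for $j\notin C$ and from
$\mu\le1/\alpha(g)$, we get $w(A)\le\|r\|_\infty\le(g_k+g_l)/\alpha(g)$.
\end{proof}

Finally, we recall a transference theorem.

\begin{prop}[H{\aa}stad \cite{Has}]\label{hastad}
Let $L$ be a lattice of full rank in a $d$-dimensional Euclidean space, and let
$p\notin L$ be a point of this space. Then there is a nonzero linear form $\phi$ with
$\phi(L)\subset\Z$ whose Euclidean norm $|\phi|$ satisfies
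\[
\dist(\phi(p),\Z)\ge\frac{|\phi|\,\dist(p,L)}{6d^2+1}.
\]
\end{prop}

\section{Proof of Theorem \ref{main}}

We first prove a stability statement, which is also needed for Theorem \ref{exact}.

\begin{prop}\label{stable}
Let $\alpha$ be normalised, let $y$ be free with at most $s$ nonzero entries, and put
$N=100s$. If $w(A)\ge N^{100}$ and $\alpha(y)\ge1-N^{-20}$, then \eqref{goal} holds for
some circuits $g,g'$ of $A$.
\end{prop}

\begin{proof}
For $R\in\{N,N^{19}\}$, call a circuit $g$ \emph{$R$-large} if
$0\le g\le R\alpha(g)y$. Such a circuit satisfies $g\le Ry$ by \eqref{circ}, and
$\alpha(g)>1/R$ because $y$ is free. So Lemma \ref{width} applies to it, with
$\|u^j\|_\infty\le R$. Moreover,
\begin{equation}\label{large}
\text{if $x\in\ker A$, $0\le x\le y$ and $\alpha(x)\ge s/R$, then $\supp x$ supports an
$R$-large circuit.}
\end{equation}
Indeed, a conformal decomposition of $x$ has a term $\lambda g\le y$ with
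$\lambda\alpha(g)\ge1/R$.

In particular an $N$-large circuit exists, so the columns in $\supp y$ have rank $m$ by
Lemma \ref{width}(i). We delete all other columns. The form $\alpha$ stays normalised,
and the conclusions of Lemma \ref{width}, with the original value of $w(A)$, stay valid
for large circuits. Now $n\le s$ and $y>0$. In each of two cases we construct $\phi$ and
$y'$ as required by Lemma \ref{key}.

\medskip\noindent
\textbf{Case 1.} \emph{For some $R\in\{N,N^{19}\}$ there is an $R$-large circuit $g$
such that $y_i\ge N^{13}R^3$ for all $i\in C=\supp g$.}

\smallskip
Put $\eps=N^{-2}$ and $U=N^{10}R^2$. Let $I=\{i:y_i\ge U\}\supset C$, and let $J$ be its
complement. Let $W$ be the space of kernel vectors supported in $I$, with the Euclidean
norm $|x|=(\sum_{i\in I}x_i^2/y_i^2)^{1/2}$, and let $L=W\cap\Lambda$. The vector
\[
\bar y=y-\sum_{j\in J}y_ju^j
\]
lies in $W$, and $\alpha(\bar y)=\alpha(y)$. Since $sUR=\eps N^{13}R^3/100$, both
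$|\bar y_i-y_i|$ and $|u^j_i|$ are at most $\eps y_i/100$ for $i\in I$, $j\in J$. Let
$T=[2\eps,1-2\eps]$. For $\tau\in T$, $j\in J$ and $x\in W$ with $|x|\le\eps$,
\begin{equation}\label{deep}
\tau\bar y+x\notin\Lambda\qquad\text{and}\qquad\tau\bar y+u^j+x\notin\Lambda,
\end{equation}
because both vectors are nonzero points of $Q(y)$.

Call an integral form of $A_I$ \emph{flat} if it can be written as
$\sum_{i\in I}\beta_ix_i$ with $\sum|\beta_i|y_i\le N^5/2$. Then
$\|\beta\|_1\le N^5/(2U)$, and its absolute value at $g$ is at most $RN^5/2$. Let
$p\in W$ with $\dist(p,L)\ge\eps$. Proposition \ref{hastad} gives an integral form of
norm at most $7s^2/(2\eps)$ whose value at $p$ is not an integer. By the
Cauchy--Schwarz inequality this form is flat. Such points $p$ exist by \eqref{deep}.

Any two flat forms $\phi_1,\phi_2$ are proportional. Otherwise either $\phi_1$ or
$\phi_2(g)\phi_1-\phi_1(g)\phi_2$ is an integral form that vanishes at $g$ and has a
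coefficient vector of $\ell_1$-norm at most $RN^{10}/(2U)=1/(2R)$. This contradicts
Lemma \ref{forms}(i) for $A_I$. Hence all flat forms are integer multiples of one flat
form $\phi=\sum_{i\in I}\beta_ix_i$, and
\begin{equation}\label{witness}
\phi(p)\notin\Z\quad\text{whenever }p\in W\text{ and }\dist(p,L)\ge\eps .
\end{equation}

By \eqref{deep} and \eqref{witness}, the interval $\phi(\bar y)T$ contains no integer.
After a change of sign we therefore have $0<\phi(\bar y)<1/(1-2\eps)$. Put
$y'=(1-\eps)\bar y\in Q(y)$. Since $s\|\beta\|_1\le\eps$, Lemma \ref{forms}(ii) for
$A_I$ gives
\[
(1-\eps)^2\le\alpha(y')\le\eps+\phi(y')/q(I).
\]
It follows that $q(I)=1$ and $\phi(\bar y)\ge1-3\eps$. In particular
$\phi(\bar y)T\supset[3\eps,1-5\eps]$.

It remains to extend $\phi$ to $\ker A$. As $q(I)=1$, for each $j\in J$ there is
$h^j\in\Lambda$ with $u^j-h^j\in W$, and $\Lambda=L\oplus\bigoplus_{j\in J}\Z h^j$.
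Choose the integers $\phi(h^j)$ so that $|\phi(u^j)|\le1/2$. By \eqref{deep} we may
apply \eqref{witness} to $\tau\bar y+u^j-h^j$ for all $\tau\in T$. Thus
$\phi(\bar y)T+\phi(u^j)$ contains no integer, which forces $|\phi(u^j)|\le5\eps$. On
$\ker A$ we have
\[
\phi(x)=\sum_{i\in I}\beta_ix_i+\sum_{j\in J}\Bigl(\phi(u^j)-\sum_{i\in I}\beta_iu^j_i\Bigr)x_j .
\]
Since $R\|\beta\|_1\le\eps$, every coefficient here is at most $6\eps$ in absolute
value. As $6s\eps\le1/(10s)$, Lemma \ref{key} applies to $\phi$ and $y'$.

\medskip\noindent
\textbf{Case 2.} \emph{There is no such circuit.}

\smallskip
Now put $\eps=N^{-18}$. Applying \eqref{large} to $x/2$, we see that every $x\in\ker A$
with $0\le x\le2y$ satisfies
\begin{align}
\alpha(x)&<1/50&&\text{if $x_i=0$ whenever $y_i<N^{16}$},\label{small1}\\
\alpha(x)&<\eps/50&&\text{if $x_i=0$ whenever $y_i<N^{70}$}.\label{small2}
\end{align}

Take an $N$-large circuit $g$ with support $C$, and put $\hat g=g/\alpha(g)\le Ny$. Some
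$k\in C$ has $y_k<N^{16}$. Let $B=C\setminus\{k\}$ and $\delta=|\det A_B|$. Then
$\delta=q(C)g_k\le\hat g_k<N^{17}$, and Lemma \ref{width}(iii) gives $y_i\ge N^{98}$ for
$i\in B$. Every $x\in\ker A$ equals $\alpha(x)\hat g+\sum_{j\notin C}x_ju^j$. Therefore
\begin{equation}\label{absorb}
\begin{gathered}
\text{if }|\alpha(x)|\le N^{-20}\text{ and }|x_j|\le2N^{70}\text{ for all }j\notin B,\\
\text{then }|x_i|\le N^{-19}y_i+N^{72}\le\eps y_i/2\text{ for all }i\in B.
\end{gathered}
\end{equation}

The coordinates outside $B$ parametrise $\ker A$, and we will specify kernel vectors by
them. Write $\alpha(x)=\sum_{j\notin B}\gamma_jx_j$ on $\ker A$. Evaluating at
$g_{B\cup\{j\}}$ and at $\hat g$, we find $|\gamma_j|\le1/\delta\le1$ and
$\gamma_k=1/\hat g_k>N^{-17}$. Let $I=\{i:y_i\ge N^{70}\}\supset B$, let $J\ni k$ be its
complement, and let $q=q(I)$. Then $q\le\delta$, so $q\eps<1/100$.

\smallskip
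\emph{Step 1: $|\gamma_j|\le N^{-53}$ for $j\in I\setminus B$.}
Suppose that this fails for $j$. The sum $\sigma_0$ of $\gamma_iy_i$ over all $i$ with
$y_i<N^{16}$ satisfies $|\sigma_0|\le N^{17}$, so $|\sigma_0/\gamma_j|\le N^{70}\le y_j$.
Replace these entries $y_i$ by $0$ and add $\sigma_0/\gamma_j$ to $y_j$. The resulting
kernel vector $x$ has $\alpha(x)=\alpha(y)$, and $0\le x\le2y$ by \eqref{absorb} applied
to $x-y$. This contradicts \eqref{small1}.

\smallskip
\emph{Step 2: the number $\sigma=\sum_{j\in J}\gamma_jy_j$ satisfies
$|\sigma|\ge(1-\eps)q|\gamma_j|$ for all $j\in J$.}
We may assume that $\gamma_j\ne0$ and that $t=\sigma/\gamma_j$ satisfies $|t|\le q$. Let
$x$ be the kernel vector that agrees with $y$ on $I\setminus B$, has $x_j=t$, and
vanishes on the rest of $J$. Then $\alpha(x)=\alpha(y)$, and $0\le x_i\le2y_i$ for
$i\in I$ by \eqref{absorb}. In a conformal decomposition of $x$, the circuits with
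$j$th entry zero contribute less than $\eps/50$ to $\alpha(x)$, by \eqref{small2}. Any
other circuit $h$ in it is a multiple of $g_{F\cup\{j\}}$ for some basis $F\subset I$,
and so $|\alpha(h)|\le|h_j|/|\det A_F|\le|h_j|/q$. Thus $\alpha(y)\le\eps/50+|t|/q$,
which proves the claim.

Taking $j=k$ we get $|\sigma|\ge N^{-17}/2$. The numbers $\theta_j=\gamma_j/\sigma$,
$j\in J$, satisfy
\begin{equation}\label{weights}
\sum_{j\in J}\theta_jy_j=1,\qquad|\theta_j|\le\frac{1+2\eps}q .
\end{equation}
As in Gomory's group relaxation \cite{Gom}, we pass to the group $G=\Z^m/A_I\Z^I$ of
order $q$. Form a sequence in $G$ that contains, for each $j\in J$, exactly
$\lceil y_j\rceil$ copies of the class of $a_j$. Give each of these copies the weight
$\theta_j$. The weight of a subsequence is the sum of the weights of its terms.

\smallskip
\emph{Step 3: no zero-sum subsequence has weight $\tau\in[\eps,1-\eps]$.}
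Otherwise there is $x\in\Lambda$ with $0\le x_j\le\lceil y_j\rceil$ for $j\in J$ and
$\sum_{j\in J}\theta_jx_j=\tau$. Adding integer multiples of the vectors
$g_{B\cup\{j\}}$, we arrange that $|x_j-\tau y_j|\le\delta\le\eps y_j/2$ for
$j\in I\setminus B$. The indices in $J$ contribute $\sigma\tau-\tau\sigma=0$ to
$\alpha(x-\tau y)$. So Step 1 gives $|\alpha(x-\tau y)|\le s\delta N^{-53}\le N^{-20}$.
By \eqref{absorb}, $|x_i-\tau y_i|\le\eps y_i/2$ also for $i\in B$. Hence $x$ is a
nonzero integer point of $Q(y)$, a contradiction.

\smallskip
\emph{Step 4: construction of $\phi$ and $y'$.}
Any $q$ elements of $G$ contain a nonempty zero-sum subsequence. We can therefore split
the terms of positive weight into minimal zero-sum subsequences, each with at most $q$
terms, and a remainder with at most $q-1$ terms. By \eqref{weights}, the positive terms
have total weight at least $1$, while at most $q-1$ terms have weight at most
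$1-1/q+2\eps<1-\eps$. So the zero-sum pieces have total weight greater than $\eps$. If
each had weight below $\eps$, a union of some of them would contradict Step 3. Hence,
again by Step 3, one piece $Z$ has weight greater than $1-\eps$. It has exactly $q$
terms, and any $i$ of them have weight within $3\eps$ of $i/q$.

In every ordering of $Z$ the partial sums of lengths $0,\dots,q-1$ are distinct, so they
exhaust $G$. Exchanging the first two terms affects only the sum of length one, so these
two terms are equal. Thus all terms of $Z$ equal a generator $e$ of $G$. Let
$\chi:G\to\R/\Z$ be the homomorphism with $\chi(e)=1/q$.

We claim that for each $j\in J$ there is a real number $\phi_j\equiv\chi(a_j)\pmod1$
with $|\phi_j-\theta_j|\le8\eps$. If the index $j$ occurs in $Z$, take $\phi_j=1/q$.
Otherwise complete $a_j$ to a zero-sum subsequence with $i$ terms of $Z$. Here
$1\le i\le q-1$ if $a_j\ne0$ in $G$. If $a_j=0$ in $G$, we choose $i=0$ for
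$\theta_j\ge0$ and $i=q$ for $\theta_j<0$. In all cases
$\theta_j+i/q\in[-2\eps,1+2\eps]$, and the weight of the subsequence is within $3\eps$
of this number. By Step 3 that weight is within $5\eps$ of some $l\in\{0,1\}$, and we
take $\phi_j=l-i/q$.

The form $\phi(x)=\sum_{j\in J}\phi_jx_j$ takes integer values on $\Lambda$. The
coefficients of $\phi-\alpha/\sigma$ are $\phi_j-\theta_j$ on $J$ and $-\gamma_j/\sigma$
on $I\setminus B$. All are at most $8\eps$ in absolute value, and $8s\eps\le1/(10s)$.

Finally, let $\tau\in(1-\eps,1+2\eps]$ be the weight of $Z$. Let $x$ be the kernel vector
that agrees with $\tau y$ on $I\setminus B$ and whose entry $x_j$, $j\in J$, counts the
occurrences of the index $j$ in $Z$. Then $\phi(x)=1$ and $\alpha(x)=\tau\alpha(y)$. By
\eqref{absorb} applied to $x-\tau y$, we have $0\le x_i\le(1+3\eps)y_i$ for $i\in I$.
So Lemma \ref{key} applies to $\phi$ and $y'=0.95x\in Q(y)$.
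\end{proof}

We can now prove part (i) of Theorem \ref{main}. Assume $\gcd(A)=1$, take $z$ and $y$
from Lemma \ref{reduce}, and negate columns as in that lemma. This preserves $\Delta$
and $w(A)$, and it reflects $K(A)$ accordingly. If \eqref{hull} fails, then by
separation some normalised form has $\alpha(y)>1-1/\Delta$. For a basis $B$, the rows of
$\det(A_B)A_B^{-1}A$ show that $\Delta\ge w(A)\ge(100s(A))^{100}$. Hence Proposition
\ref{stable} applies with $s=s(A)$. Since $\alpha(g)\le1$ and $\|g'\|_\infty\le\Delta$,
it gives $\alpha(y)\le1-1/\Delta$, a contradiction. The two norm bounds follow because a
Cramer vector has at most $m+1$ nonzero entries, each at most $\Delta$ in absolute
value.

For part (ii) we follow \cite{KX}. Let $g\ge0$ generate $\Lambda$, so that
$\|g\|_\infty=\Delta$. Put $z=\lceil(1-1/\Delta)g\rceil$ and $b=Az$. Then
$P(A,b)=\{z+tg:t\ge-(1-1/\Delta)\}$. The integer point nearest to the vertex $v$ of this
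ray is $z$, in every norm, and
\begin{equation}\label{ray}
z-v=(1-1/\Delta)g .
\end{equation}
\hfill$\square$

\section{Proof of Theorem \ref{exact}}

Part (ii) follows from Theorem \ref{main}(ii). Take a matrix attaining $\Gamma(m,H)$,
negate columns to make its kernel vector nonnegative, and append $n-m-1$ zero columns.

The upper bound in (iii) is immediate. For the lower bound we need a large minor together
with $\gcd(A)=1$. The same task arises in work on Davenport constants of boxes, see
\cite{GP,KOW}. We use the theorem of Iwaniec \cite{Iwa} that, for $k\ge1$, consecutive
integers coprime to $k$ differ by $O(\log^2(2k))$.

Start with any $m\times(m+1)$ matrix with entries $\pm H$. For $i=1,\dots,m$ we alter row
$i$ so that the upper left $i\times(i+1)$ submatrix $A^{(i)}$ maps $\Z^{i+1}$ onto
$\Z^i$. Suppose that this has been done for $i-1$. Then the first $i-1$ rows of $A^{(i)}$
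annihilate an integer vector $g'$ with $g'_{i+1}=1$. They also annihilate the Cramer
vector $g\ne0$ of $A^{(i-1)}$, extended by $g_{i+1}=0$. For $i=1$ take $g=(1,0)^T$.

Let $r$ be the last row of $A^{(i)}$. Moving at most one entry of $r$ towards zero by
$1$, we get $0<|rg|\le(mH)^m$. Moving $r_{i+1}$ towards zero by $O(m^2\log^2H)$, we then
make $rg'$ coprime to $rg$. The image of $A^{(i)}$ now contains the $i$th unit vector,
so $A^{(i)}$ is onto.

The final matrix has $\gcd(A)=1$, and all entries stay in $[-H,H]$ if $\kappa$ is large.
A unit change of an entry alters a maximal minor by at most $D_mH^{m-1}$, because
$D_{m-1}\le D_m$, where $D_0=1$. So every maximal minor has changed by
\begin{equation}\label{change}
O(m^3\log^2H)\,D_mH^{m-1}.
\end{equation}
Starting from a matrix with a minor $D_mH^m$, we obtain (iii).

For part (i), write $\Gamma=\Gamma(m,H)$, $s=\lfloor5m^2+2m\log_2(mH)\rfloor\ge s(A)$ and
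$N=100s$. Since $s=O(m^2\log H)$, for a sufficiently large $\kappa$ we have, using (iii),
\begin{equation}\label{bigH}
H\ge ms^2N^{100},\qquad\Gamma-1\ge(1-N^{-20})D_mH^m .
\end{equation}
Take $z$ and $y$ from Lemma \ref{reduce}, and negate columns as before. We claim that
\begin{equation}\label{auto}
\|y\|_\infty>D_mH^m/s\quad\text{implies}\quad w(A)\ge N^{100}.
\end{equation}
A conformal decomposition of the free vector $y$ has at most $s$ terms, all with
coefficients below $1$. So $\|y\|_\infty\le s\Delta$, and hence $\Delta>D_mH^m/s^2$. Let
$r^T=f^TA$ be a nonzero integer vector. Since $\gcd(A)\Z^m\subset A\Z^n$, the vector
$\gcd(A)f$ is integer. Choose $B$ with $|\det A_B|=\gcd(A)\Delta$. From
$f^T=r_B^TA_B^{-1}$ we get
\[
1\le\gcd(A)\|f\|_\infty\le\frac{m\|r\|_\infty D_mH^{m-1}}{\Delta}\le\frac{ms^2\|r\|_\infty}H .
\]
By \eqref{bigH} this proves \eqref{auto}.

Suppose now that $y_i>\Gamma-1$ for some $i$. Then $w(A)\ge N^{100}$ by \eqref{bigH} and
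\eqref{auto}. Every circuit of $A$ is the primitive kernel vector of an $m\times(m+1)$
submatrix of rank $m$, so its $\ell_\infty$-norm is at most $\Gamma$. Replace $A$ by a
matrix with the same kernel and $\gcd(A)=1$. Then $\alpha(x)=x_i/\Delta$ is normalised,
and $\alpha(y)\ge1-N^{-20}$ by \eqref{bigH} and $\Delta\le D_mH^m$. Proposition
\ref{stable} gives
\[
y_i\le\Bigl(1-\frac1{\|g'\|_\infty}\Bigr)g_i\le\Bigl(1-\frac1\Gamma\Bigr)\Gamma=\Gamma-1,
\]
a contradiction.\hfill$\square$

\section{Proof of Corollary \ref{lone}}

Keep $z$, $y$ and $s$ from the previous section. If $\|y\|_\infty\le D_mH^m/s$, then
$\|y\|_1\le D_mH^m\le D_{m+1}H^m$. Otherwise \eqref{auto} shows that Theorem
\ref{main}(i) applies. The $\ell_1$-norm of $g_C$ is the determinant of $A_C$ bordered by
a suitable row of signs, so it is at most $D_{m+1}H^m$. The bound now follows from
\eqref{hull}.

For optimality, take $m$ rows of a $\pm1$ matrix of order $m+1$ with determinant
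$D_{m+1}$, multiply them by $H$, and apply the construction from the proof of Theorem
\ref{exact}(iii). By \eqref{change}, the primitive kernel vector $g$ of the resulting
matrix has $\|g\|_1=(1-o(1))D_{m+1}H^m$ as $H\to\infty$. Negate columns so that $g\ge0$
and use \eqref{ray}.\hfill$\square$

\section{Proof of Theorem \ref{counter}}

Let $V=\{\xi\in\R^8:\sum\xi_i=0\}$, and let $E$ be the lattice of all $\xi\in V$ with
$\xi_i+\xi_j\in\Z$ for $i\ne j$. This is the root lattice $E_7$, and it contains
$V\cap\Z^8$ with index $2$. Let $\ell_1,\dots,\ell_{27}$ be the forms
\[
\xi_i+\xi_7,\quad\xi_i+\xi_8\quad(1\le i\le6),\qquad-(\xi_i+\xi_j)\quad(1\le i<j\le6),
\]
with $\ell_1=\xi_1+\xi_7$. They make up Schl\"afli's classical configuration of $27$
lines. Put
\[
\omega=\xi_7+\xi_8,\qquad\ell_{28}=\omega+\ell_1,\qquad
\ell=(\ell_1,\dots,\ell_{28}),\qquad u=(1,\dots,1,3)\in\Z^{28}.
\]
Choose $A\in\Z^{49\times56}$ with $\gcd(A)=1$ and kernel
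$\{(\ell(\xi),-\ell(\xi)):\xi\in V\}$. This identifies $\ker A$ with $V$ and $\Lambda$
with $E$. For $z=(0,u)$ and $b=Az$,
\[
P(A,b)=\{(\ell(\xi),u-\ell(\xi)):\xi\in V,\ 0\le\ell(\xi)\le u\}.
\]
Below, an exponent denotes the repetition of an entry.

We first show that $z$ is the only integer point. Let $\xi\in E$ with
$0\le\ell(\xi)\le u$. All sums of two of $\xi_1,\dots,\xi_6$ lie in $\{0,-1\}$. So, up to
order, these six entries are
\[
(0^6),\qquad((-\tfrac12)^6),\qquad(-1,0^5)\qquad\text{or}\qquad(\tfrac12,(-\tfrac12)^5).
\]
The last two possibilities force $\xi_7=\xi_8=1$ and $\xi_7=\xi_8=\frac12$, respectively,
and then $\sum\xi_i\ne0$. The second forces $\xi_7=\xi_8=\frac32$, and then
$\ell_{28}(\xi)=4$. The first gives $\xi=0$.

On the other hand, $\xi=\frac18(-5,(-3)^5,9,11)$ satisfies $0\le\ell(\xi)\le u$ and
$\omega(\xi)=5/2$. So some vertex $v$ has $\omega(v-z)\ge5/2$. It remains to prove that
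\begin{equation}\label{needed}
\Delta\le5\qquad\text{and}\qquad|\omega|\le3\text{ on }K(A),
\end{equation}
for then $|\omega|\le12/5<5/2$ on $(1-1/\Delta)K(A)$.

For seven linear forms on $V$, let $\det_E$ denote their determinant in a basis of $E$.
Up to sign, it is half of the $8\times8$ determinant of these forms together with
$\sum\xi_i$. Six forms $\psi_1,\dots,\psi_6$ define a vector $\zeta\in V$ by the rule
$\psi(\zeta)=\det_E(\psi_1,\dots,\psi_6,\psi)$ for all $\psi$. Since $\gcd(A)=1$, the
maximal minors of $A$ equal, up to sign, the complementary minors of a basis matrix of
$\Lambda$. Hence $\Delta$ is the largest value of $|\det_E|$ on seven of the forms
$\ell_i$, and the nonzero Cramer vectors are, up to sign, vectors $\zeta$ defined by six
of them.

\smallskip
\emph{Claim. If $\psi_1,\dots,\psi_6$ are sums of two coordinates, then
$|\zeta_i+\zeta_j|\le3$ for all $i<j$, with equality for at most one pair.}

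View the six forms as edges of a graph on eight vertices. If $\zeta\ne0$, the graph
consists of two trees and $\rho\le2$ components that each contain exactly one cycle, of
odd length. Let $t_1,t_2\in\{0,\pm1\}^8$ be proper $\pm1$-colourings of the two trees,
with coordinate sums $d_1,d_2\ge0$. The incidence matrix of each of the other components
has determinant $\pm2$, and so
\[
\zeta=\pm2^{\rho-1}(d_2t_1-d_1t_2).
\]
A tree on $p\ge2$ vertices has $d\le p-2$ and $d\equiv p\pmod2$, and a single vertex has
$d=1$. The claim is clear if $\|\zeta\|_\infty\le1$. Up to sign and order, the remaining
possibilities are
\[
\begin{array}{ll}
\rho=0:&\frac12(5,1,(-1)^6),\quad\frac12(3,1,1,(-1)^5),\quad(2,-2,0^6),\quad
\frac12(3,3,1,(-1)^4,-3),\\[3pt]
\rho=1:&(2,1,0^3,(-1)^3),\\[3pt]
\rho=2:&(2,-2,0^6).
\end{array}
\]
Each of them satisfies the claim.

\smallskip
By the claim, a determinant of seven of $\ell_1,\dots,\ell_{27}$ is at most $3$ in
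absolute value. A determinant involving $\ell_{28}$ equals
$\pm(\omega(\zeta)+\ell_1(\zeta))$, a sum of two integers, and so is at most $3+2=5$ in
absolute value. Finally, the value of $\omega$ at a Cramer vector is
$\pm\det_E(\psi_1,\dots,\psi_6,\omega)$. In this determinant $\ell_{28}$ may be replaced
by $\ell_1$, so its absolute value is at most $3$. This proves
\eqref{needed}.\hfill$\square$

\end{document}
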